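\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\br}{\bar r}
\newcommand{\tS}{\widetilde S}
\newcommand{\tT}{\widetilde T}
\newcommand{\OM}{O(\sqrt M)}

\title{The diameter of type $B$ associahedra up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graph diameters of the associahedra of types $A$ and $D$ are known exactly, while in type $B/C$ the known bounds differ by about $4\sqrt n$. We prove that the $n$-dimensional associahedron of type $B/C$, or cyclohedron, has diameter $5n/2-\sqrt n+O(1)$. The diameter of a generalized associahedron is thus determined up to a bounded error in every irreducible finite type. It also follows that the affine formulas of types $A$ and $D$ have no analogue in type $B/C$.

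\smallskip
\noindent
{\sc keywords.} Cyclohedron -- generalized associahedron -- graph diameter -- flip graph.
\end{abstract}

\maketitle

\section{Introduction}

How many flips may be needed to pass between two triangulations of a convex $(n+3)$-gon? This number is the graph diameter of the $n$-dimensional associahedron. D.~Sleator, R.~Tarjan and W.~Thurston~\cite{STT} found that it equals $2n-4$ for large~$n$, and L.~Pournin~\cite{Pournin14} established this value for every $n>9$.

The question makes sense for all the generalized associahedra of S.~Fomin and A.~Zelevinsky~\cite{FZ,CFZ}, whose graphs are the exchange graphs of the cluster algebras of finite type. There are three families of unbounded rank: $A$, $B/C$ and~$D$. C.~Ceballos and V.~Pilaud~\cite{CP}, and independently Y.~Lebrun~\cite{Lebrun}, proved that the diameter in type~$D_n$ is $2n-2$. For the diameter $\Delta_n$ in type $B_n/C_n$, L.~Pournin~\cite{Pournin17} obtained
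\[
5n/2-4\sqrt n-4 \;\le\; \Delta_n \;\le\; \lceil 5n/2\rceil-2 .
\]
To our knowledge, neither bound has been improved since; see \cite{CMPP,CPV} for related work. These bounds leave open whether the square root is really present.

In this paper, we improve both bounds and show that
\[
\Delta_n = 5n/2-\sqrt n+O(1).
\]
This extends the results on types $A$ and $D$ to the last family, up to an additive constant; see Table~\ref{table}. In particular, $\Delta_n$ does not agree with an affine function of $n$ on any infinite set of ranks. We do not determine the exact value of $\Delta_n$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
type & $A_n$ $(n>9)$ & $B_n/C_n$ & $D_n$ \\
diameter & $2n-4$ & $5n/2-\sqrt n+O(1)$ & $2n-2$ \\
\hline
\end{tabular}
\medskip
\caption{Diameters of the three families of unbounded rank.}
\label{table}
\end{table}

The lower bound uses L.~Pournin's technique of contracting boundary edges~\cite{Pournin14,Pournin17}. Our distant pairs, made of combs and shifted zigzags, are variants of those of~\cite{Pournin17}. We replace his induction by a global count of the triangles that occur along a path. The upper bound starts from the idea of flipping to a fan, as in~\cite{STT,Pournin17}. The new point is to route the long diagonal through many intermediate positions, each of which saves one flip on average.

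\section{Periodic model for type $B/C$ associahedra}

The graph of the type $B_n/C_n$ associahedron is the flip graph on centrally symmetric triangulations of the $(2n+2)$-gon~\cite{FZ,Simion}. We unroll this polygon onto the line. An \defn{$N$-triangulation} is a maximal non-crossing set of arcs $[u,v]$, with $u,v\in\Z$ and $1\le v-u\le N$, that is invariant under translation by~$N$. Arcs of length one are called \defn{edges}. For $N=n+1$, reduction modulo $2N$ gives the following dictionary.
\begin{enumerate}[(i)]
\item Vertices of the associahedron are $N$-triangulations. Up to translation, each has one arc $[v,v+N]$ of length $N$, which comes from the long diagonal. We call $v$ its \defn{root}. The other arcs triangulate the polygon $v,v+1,\dots,v+N$ and its translates.
\item An \defn{ordinary flip} exchanges the diagonals of a quadrangle of this polygon.
\item The \defn{root flip} replaces the triangle $(v,w,v+N)$ by $(w,v+N,w+N)$, so that $w$ becomes the root.
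\end{enumerate}
All operations are performed simultaneously in all translates.

We need two known tools. The \defn{fan} at a vertex $z$ of a polygon is the triangulation whose diagonals all contain~$z$. Any triangulation of the polygon can be turned into this fan, and conversely, with one flip for each of its diagonals not containing $z$; see~\cite[Lemma~2]{STT}.

Next, let $I$ be an interval of fewer than $N$ integers. The \defn{contraction} $S/I$ of an $N$-triangulation $S$ is obtained by shrinking each translate of $I$ to a point and discarding degenerate triangles. It is an $(N-|I|+1)$-triangulation. If $I$ is an edge and $S,S'$ differ by a flip, then $S/I=S'/I$ when the flip changes the triangle on this edge, and otherwise $S/I$ and $S'/I$ differ by a flip; see~\cite[proof of Lemma~1]{Pournin17}. Hence contractions do not increase distances.

\section{Diameter}

This section states the main result and reduces it to two propositions.

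\begin{theorem}
\label{thm:main}
There is a constant $C$ such that, for all $n\ge2$, the diameter $\Delta_n$ of the $n$-dimensional associahedron of type $B/C$ satisfies
\[
\frac{5n}{2}-\sqrt n-\frac92 \;\le\; \Delta_n \;\le\; \frac{5n}{2}-\sqrt n+C .
\]
\end{theorem}

\begin{proposition}
\label{prop:lower}
If $n=2p+a+2$ with $a,p$ positive integers, then $\Delta_n\ge 5p+2a+1-\lceil p/a\rceil$.
\end{proposition}

\begin{proposition}
\label{prop:upper}
Any two $M$-triangulations are at distance at most $5M/2-\sqrt M+O(1)$.
\end{proposition}

These are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper} with $M=n+1$. For $n\le7$, the lower bound follows from the known values $\Delta_2,\dots,\Delta_7=3,5,7,9,11,14$ listed in~\cite{CP}. For $n\ge8$, choose $a\equiv n \pmod 2$ with $|a-\sqrt n|\le1$. Then $p=(n-a-2)/2\ge1$, and Proposition~\ref{prop:lower} gives
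\[
\Delta_n\ge 5p+2a-\frac{p-1}{a}
=\frac{5n}{2}-\sqrt n-\frac92+\frac{4-(a-\sqrt n)^2}{2a}. \qedhere
\]
\end{proof}

\section{Two distant triangulations}
\label{sec:lower}

Fix $a,p\ge1$. Set $N=2p+a+3$, $q=p+a+1$, $x=p+1$ and $\bar k=N-k$, so that $\bar q=x+1$. We define two $N$-triangulations by their arcs other than edges, up to translation:
\begin{align*}
T &: \quad [0,\bar k] \ \ (0\le k\le a+1), \qquad [i,\overline{i+a}] \text{ and } [i,\overline{i+a+1}] \ \ (1\le i\le p),\\
\tT &: \quad [-i,i] \text{ and } [-i,i+1] \ \ (1\le i\le p), \qquad [-k,x] \ \ (p<k\le q+1).
\end{align*}
Their roots are $0$ and $x$. Throughout the section, we fix a path from $T$ to $\tT$, and we bound its length $\lambda$ from below.

\subsection{Walks}

Consider the list of vertices
\[
1,\,-1,\,2,\,-2,\,\dots,\,p,\,-p,\,-p-1,\,-p-2,\,\dots,\,-q .
\]
For $y$ in this list, let $I_y$ be the interval formed by $0$ and the vertices listed before~$y$. In a contraction $S/I_y$, we write $o$ for the image of $I_y$ and $o^\pm$ for the images of $I_y\pm N$. The other vertices keep their names. The \defn{position} of $y$ in $S$ is the third vertex of the triangle of $S/I_y$ on the edge joining $o$ and~$y$.

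As $S$ runs along the path, the position of $y$ describes a \defn{walk}. We record it as a sequence in which consecutive terms differ, and call each change a \defn{move}. Write $L_i$ for the walk of $i$ and $R_k$ for the walk of $-k$, and order the walks as in the list. From the definitions of $T$ and $\tT$,
\[
L_i \text{ goes from } \overline{i+a} \text{ to } -i, \qquad R_k \text{ goes from } o^- \text{ to } \min(k+1,x).
\]
A position is \defn{high} if it lies to the right of $x$, and \defn{low} otherwise. It is \defn{negative} if it lies to the left of~$o$. The possible high positions are $\bar q,\dots,\bar k$ for $R_k$, and $\bar q,\dots,\bar\imath,o^+$ for~$L_i$.

\begin{lemma}
\label{lem:walks}
The walks have the following properties.
\begin{enumerate}[(W1)]
\item Each flip of the path moves at most one walk.
\item A root flip of $S/I_y$ can move $L_i$ only between $o^+$ and $i-N$, and $R_k$ only between $o^-$ and~$\bar k$. Call these \defn{root moves}. Any other move from a high to a low position leads to $x$ or to a vertex of the list. Any other move of $R_k$ from $o^-$ leads to a negative position.
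\item If a walk moves from $z$ to a vertex $z'$ of the list, with $z\notin I_{z'}$, then at that moment the walk of $z'$ is at (the image of) $z$.
\item Let $k<w\le q$. The walk $R_k$ is at one of $-w,\dots,-k-1$ whenever an earlier walk is at~$-w$. The same holds whenever some $L_i$ with $i\le k$ moves from $\bar w$ to $o^+$ or to some $\bar v$ with $v<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A flip that moves the walk of $y$ does not change $S/(I_y\cup\{y\})$, so it moves no later walk. This gives (W1). The statement on root moves is the definition of a root flip. Any other move of the walk of $y$, from $z$ to $z'$, comes from a flip in a quadrangle $\{o,y,z,z'\}$ spanning at most one period. This gives the rest of (W2).

In (W3), the move is not a root move. So one of the triangles $\{o,z,z'\}$ and $\{y,z,z'\}$ is present before the flip, and the other is present after it. Both become $\{o,z,z'\}$ when $I_{z'}$ is contracted.

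In each case of (W4), the triangulation contains an arc from $-w$ to $I_{-k}$. In the first case this arc is a side of the triangle of the earlier walk. In the second it is a translate of a side of the flipped quadrangle. The triangle defining $R_k$ lies under this arc.
\end{proof}

\subsection{Chains}

The \defn{exit} of a walk is its last move from a high position to a low one, if there is such a move. Every $L_i$ has an exit. We \defn{mark} the terms of $L_i$ that precede its exit, and the high terms of $R_k$. A \defn{visit} is a pair $(W,z)$ such that $z$ occurs as a marked term of the walk~$W$.

Let $i\le p$. A walk $W\in\{L_i,R_i\}$ \defn{transmits} if its exit leads to $i+1$ or to one of $-1,\dots,-q$. We make one exception: if $L_i$ and $R_i$ both exit to $i+1$, then only $R_i$ transmits. The walks $R_k$ with $k>p$ never transmit.

Suppose that $W$ transmits, with exit from $z$ to~$z'$. By (W3), the walk of $z'$ has a visit at the image of~$z$, which we call the \defn{successor} of $(W,z)$. If $z'=x$, the successor is a dummy symbol instead. A visit without successor is \defn{terminal}. Let $\mu(W)$ be the number of unmarked terms of $W$, plus one if $W$ transmits. The number of moves of $W$ is at least $\mu(W)-1$ plus its number of terminal visits. Therefore (W1) gives
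\begin{equation}
\label{eq:count}
\lambda\;\ge\;\sum_W\big(\mu(W)-1\big)+\#\{\text{terminal visits}\}.
\end{equation}

We find terminal visits by following successors. For $a<j\le p+a$, the \defn{$j$-chain} is the sequence of iterated successors that starts at the visit $(L_{j-a},\bar\jmath)$. Call an index $w\le q$ a \defn{pivot} if $R_w$ takes no negative position other than~$o^-$. By (W2), its first move is then the root move, so $(R_w,\bar w)$ is a visit. The pivot is \defn{linked} if the $w$-chain exists and contains this visit. For each unlinked pivot $w$, we start one more chain at $(R_w,\bar w)$. A terminal visit that lies on no chain is \defn{free}.

\begin{lemma}
\label{lem:chains}
The chains are pairwise disjoint, and at most one of them ends at the dummy. At most two visits of any $L_i$ lie on chains.
\end{lemma}

\begin{proof}
Only $L_{i-1}$ and $R_{i-1}$ can transmit to $L_i$, and at most one of them does. So at most one visit of $L_i$ is a successor, and it has a unique predecessor. This proves the last claim. Likewise the dummy has at most one predecessor.

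Along a chain, the position stays constant until it is absorbed in $o^+$, and it then remains~$o^+$. Suppose that two chains meet, and consider their first common visit. Its position is not $o^+$, since a visit at $o^+$ belongs to some $L_i$, starts no chain, and has at most one predecessor. So it is some $\bar\jmath$, and the two chains are the $j$-chain and the chain of the unlinked pivot~$j$. But the only visit of the latter at $\bar\jmath$ is $(R_j,\bar\jmath)$, which is not on the $j$-chain.
\end{proof}

\begin{lemma}
\label{lem:steps}
For $i\le p$, we have $\mu(L_i)\ge2$ and $\mu(R_i)\ge3$. If both are equalities and $i$ is not a pivot, then $L_i$ does not transmit and has a free visit. For $k>p$, we have $\mu(R_k)\ge2$, and $\mu(R_k)\ge3$ unless $k$ is a pivot.
\end{lemma}

\begin{proof}
If $L_i$ has a single unmarked term, then it exits to $-i$ and transmits. If $R_i$ has only two unmarked terms, then by (W2) its last move comes from a high position, and it transmits. This proves the first claim. The last claim follows by counting low terms.

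Assume now that $\mu(L_i)=2$, that $\mu(R_i)=3$, and that $i$ is not a pivot. Then $R_i$ does not transmit, and its low terms are exactly $o^-,y,i+1$, with $y\ne o^-$ negative. An exit of $R_i$ would lead to $y$ or to $i+1$, and by (W2) the walk would transmit. Hence $R_i=(o^-,y,i+1)$.

Let $z$ be the penultimate term of~$L_i$. By (W3), $R_i$ is at the image of $z$ when $L_i$ makes its last move. Thus $z$ is low, so $L_i$ exits to $z$ and does not transmit. Since $R_i$ has no exit, $z$ is neither $i+1$ nor one of $-1,\dots,-q$. The image of $z$ is therefore negative and is not in the list. By (W2), the exit of $L_i$ is the root move from $o^+$ to $z=i-N$.

It follows that $R_i$ is at $o^-$ during the last move of $L_i$, and hence at all earlier times. By (W4), $L_i$ never moves to $o^+$ from a position $\bar w$ with $w>i$. So $L_i$ has a visit at a position other than $\overline{i+a}$ and~$o^+$. It thus has at least three visits, all terminal, and one of them is free by Lemma~\ref{lem:chains}.
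\end{proof}

Define the \defn{surplus} $e$ as the number of free visits of transmitting walks, plus the number of indices $i\le p$ with $\mu(L_i)+\mu(R_i)\ge7$. Let $\kappa$ be the number of linked pivots. Apart from the surplus, Lemmas~\ref{lem:chains} and~\ref{lem:steps} account for the right-hand side of~\eqref{eq:count} as follows.
\begin{itemize}
\item Each index $i\le p$ contributes $4$, using a free visit of a non-transmitting $L_i$ if necessary. Each of the $a+1$ indices $k>p$ contributes $2$. In both cases, a pivot may contribute one less.
\item The ends of the chains contribute at least $p-1$, plus the number of unlinked pivots.
\end{itemize}
Consequently,
\begin{equation}
\label{eq:count2}
\lambda\;\ge\;5p+2a+1-\kappa+e .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:lower}}

It remains to see that linked pivots are well spaced unless they create surplus.

\begin{lemma}
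\label{lem:spacing}
We have $\kappa-e\le\lceil p/a\rceil$.
\end{lemma}

\begin{proof}
For a linked pivot $w$, let $L_{b(w)}$ be the last $L$-walk on the $w$-chain before $(R_w,\bar w)$. The chain then passes through walks $R_{k_1},\dots,R_{k_m}$, where
\[
k_0:=b(w)\le k_1<\dots<k_m=w .
\]
For $t\ge1$, the walk preceding $R_{k_t}$ on the chain has index $k_{t-1}$ and exits to $-k_t$.

Let $v<w$ be consecutive linked pivots, and keep the notation $k_t$ for~$w$. First, $b(w)>v$. Otherwise $k_{t-1}\le v<k_t$ for some $t$, so that $R_v$ or an earlier walk takes the position $-k_t$. By (W4), $v$ would not be a pivot. Thus $b(v)\le v<b(w)$.

Set $j=b(v)+a$, and suppose that $j>b(w)$. We find one unit of surplus, which is either a free visit of $L_{b(v)}$ or comes from an index strictly between $v$ and~$w$.

The walk $L_{b(v)}$ starts at $\bar\jmath$ and exits from $\bar v\ne\bar\jmath$. Both visits lie on chains, and \emph{the $j$-chain stops at its first visit}. Any third visit of $L_{b(v)}$ is free, and we are then done. So assume that there is none. Then $L_{b(v)}$ moves from $\bar\jmath$ to $\bar v$ at some moment, and (W4) shows that
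\begin{equation}
\label{eq:covered}
R_k \text{ takes one of the positions } -j,\dots,-k-1 \qquad\text{for all } v<k<j .
\end{equation}
As $w$ is a pivot, this forces $j\le w$. As $w$ is linked, the $w$-chain does not stop at its first visit, so $j<w$. Choose $t\ge1$ with $k_{t-1}<j\le k_t$.

\emph{Case $j<k_t$.} Put $k=k_{t-1}$, so that $v<k<j$ and $k\le p$. If $t\ge2$, then $R_k$ transmits and takes the position $-k_t$. With~\eqref{eq:covered}, this gives $\mu(R_k)\ge5$. If $t=1$, then $L_k$ transmits and exits to $-k_1\ne-k$, so $\mu(L_k)\ge3$. In case of equality, its last move is from $-k_1$, and then (W3) and~\eqref{eq:covered} give $\mu(R_k)\ge4$. In every case, $\mu(L_k)+\mu(R_k)\ge7$.

\emph{Case $j=k_t$.} Here $t<m$, and $R_j$ transmits with exit from $\bar w$ to $-k_{t+1}$. If $\mu(R_j)\ge5$, then $\mu(L_j)+\mu(R_j)\ge7$. Otherwise the low terms of $R_j$ are exactly $o^-,-k_{t+1},j+1$. Its second term is then high, so it is $\bar\jmath$ by (W2). The visit $(R_j,\bar\jmath)$ is terminal. It is free, because the $j$-chain stops at its first visit and $j$ is not a pivot.

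Different pairs $(v,w)$ give different units of surplus. Hence $b(w)\ge b(v)+a$ for all but at most $e$ of the pairs of consecutive linked pivots. Since $b$ is increasing with values in $\{1,\dots,p\}$, we get $\kappa-1-e\le\lfloor(p-1)/a\rfloor=\lceil p/a\rceil-1$.
\end{proof}

Proposition~\ref{prop:lower} follows from~\eqref{eq:count2} and Lemma~\ref{lem:spacing}. \qed

\section{Short paths}
\label{sec:upper}

We now prove Proposition~\ref{prop:upper}. All implied constants are absolute, and we may assume that $M$ is large. Two $M$-triangulations with the same root are at distance less than $2M$, through a fan. So we only consider distinct roots, say $0$ and $p$, and we set $q=M-p$.

\subsection{Ladders}

It is convenient to split each of the two roots into an edge. We work with period $M+2$ and name the vertices
\[
\ell_i=i \quad(0\le i\le p), \qquad r_j=-1-j \quad\text{and}\quad \br_j=r_j+M+2 \quad(0\le j\le q).
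\]
A \defn{ladder pair} consists of an $(M+2)$-triangulation $S$ containing the triangle $r_0\ell_0\br_0$ and an $(M+2)$-triangulation $\tS$ containing the triangle $r_q\ell_p\br_q$. Our two $M$-triangulations arise from a ladder pair by contracting the edges $[r_0,\ell_0]$ and $[\ell_p,\br_q]$. Indeed, in each of them one root is split by inserting the prescribed triangle, and the other by inserting an ear. It thus suffices to bound the distance $\delta$ between $S$ and~$\tS$.

A point $(i,j)$ is a \defn{rung} of $S$ if $[\ell_i,\br_j]\in S$, and a rung of $\tS$ if $[r_j,\ell_i]\in\tS$. We call $i$ its \defn{column} and $j$ its \defn{height}. The rungs of $S$ are nested, and consecutive ones bound a triangle. Joining consecutive rungs by horizontal or vertical \defn{steps} gives a monotone lattice path $P$ from $(0,0)$ to $(p,q)$. Similarly, $\tS$ gives a path~$Q$. Steps may have length greater than one. A lattice point of $P$ or $Q$ that is not one of its rungs is \defn{hidden}. We write $s_P(v)$ and $s_Q(v)$ for the lengths of the intersections of $P$ and $Q$ with the line of height~$v$.

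Ladder pairs have two symmetries.
\begin{itemize}
\item The \defn{reversal} comes from $z\mapsto p-z$. It exchanges $P$ and $Q$, rotates them by a half-turn, and preserves~$\delta$.
\item The \defn{mirror} comes from $z\mapsto-1-z$, followed by a root flip in each triangulation. It exchanges columns and heights, and changes $\delta$ by at most~$2$.
\end{itemize}

\subsection{Staircases}

We will move the root through a sequence of vertices $r_v$. The next lemma prepares one such move.

Let $(b,v)$ and $(b',w)$ be rungs of $S$, and let $v<j\le w$ be the height of a rung of~$S$. The \defn{section} of $P$ between the two rungs has width $\beta=b'-b$ and height $\gamma=w-v$. Triangulate the polygon
\[
\Pi=(r_v,\ \ell_b,\dots,\ell_{b'},\ \br_w,\dots,\br_v)
\]
by the triangle $r_v\ell_b\br_v$ and the triangles of~$S$. Our target is the triangulation $U$ of $\Pi$ in which
\begin{itemize}
\item $r_v$ is joined to $\ell_b,\dots,\ell_{b'}$ and to $\br_w$,
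\item $\br_v$ is joined to $\br_w$ and to $\br_j,\dots,\br_{v+1}$,
\item $\br_w$ is joined to the remaining vertices $\br_k$ with $j\le k<w$.
\end{itemize}

\begin{lemma}
\label{lem:section}
The triangulation $U$ can be reached with at most $\beta+\gamma+\varepsilon$ flips, where $\varepsilon$ is any of the following numbers:
\begin{enumerate}[(i)]
\item $\gamma-1$;
\item $\beta-s$, where $s$ is the number of horizontal steps of the section at height $v$;
\item $\sum_t(\min(\beta_t,\gamma_t)+2)$, for any subdivision of the section, at rungs of height at most $j$, into pieces of widths $\beta_t$ and heights $\gamma_t$;
\item half the number of steps of the section, provided that $j=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Turn $\Pi$ into the fan at $r_v$ with $\beta+\gamma$ flips. Then go from this fan to $U$ inside the polygon $(r_v,\br_w,\dots,\br_v)$, with $\gamma-1$ flips.

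(ii) Split the section at a rung $(c,j)$, taking $(b',w)$ if $j=w$. Turn the part before this rung into the fan at $\br_v$, and the part after it into the fan at $\br_w$. If $j<w$, flip $[\ell_c,\br_j]$ to $[\br_w,\br_v]$. The polygon of the section has $\beta+\gamma-1$ diagonals, and $s$ of them are rungs at $\br_v$ that are not flipped. So this takes at most $\beta+\gamma-1-s$ flips. Finally, turn $(r_v,\ell_b,\dots,\ell_{b'},\br_w,\br_v)$ into the fan at $r_v$ with $\beta+1$ flips.

(iii) We treat the pieces in order. After a piece other than the last, ending at $(c,u)$, the vertex $r_v$ will be joined to $\ell_b,\dots,\ell_c,\br_u$, and $\br_v$ will be joined to $\br_u,\dots,\br_{v+1}$. Suppose that the next piece starts at $(c,u)$.

If $u=v$, apply (i) or (ii) to it, or simply make the fan at $r_v$ when it is horizontal. If $u>v$, first flip $[r_v,\br_u]$ to $[\ell_c,\br_v]$, and regard $[\br_u,\br_v]$ as an edge. We now face a section of width $\beta_t$ and height $\gamma_t+1$, to which (i) or (ii) applies. In both cases, the parameter $j$ is the given one for the last piece, and is the final height of the piece otherwise. The cost is at most $\beta_t+\gamma_t+\min(\beta_t,\gamma_t)+2$.

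(iv) Apply (i) or (ii) to the polygon spanned by $r_v$ and the endpoints of the rungs. Its width and height are the numbers of horizontal and vertical steps. Then join each remaining vertex to $r_v$ or to $\br_v$, with one flip each.
\end{proof}

A \defn{cut} is a triple $(b,j,v)$ with $j\le v$, such that $(b,v)$ is a rung of $S$, $(b,j)$ is a rung of $\tS$, and $S$ has a rung of height~$j$. A \defn{staircase} is a sequence of cuts $(b_k,j_k,v_k)_{0\le k\le K+1}$ from $(0,0,0)$ to $(p,q,q)$ with $v_k<j_{k+1}$ for all~$k$. It is \defn{trivial} if $K=0$.

For $0\le k\le K$, let $\varepsilon_k$ be any number given by Lemma~\ref{lem:section} for the section from $(b_k,v_k)$ to $(b_{k+1},v_{k+1})$, with $j=j_{k+1}$. Let $d_k$ be the number of rungs $(c,v_k)$ of $\tS$ with $c>b_k$. Let $\chi_k$ be $1$ if $j_{k+1}=v_{k+1}$, and $0$ otherwise.

\begin{lemma}
\label{lem:staircase}
For every staircase, $\delta\le 2M+\sum_{k=0}^{K}(\varepsilon_k+2-d_k-\chi_k)$.
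\end{lemma}

\begin{proof}
We build a path through triangulations $S_0=S,\dots,S_{K+1}=\tS$. The triangulation $S_k$ contains the triangle $r_{v_k}\ell_{b_k}\br_{v_k}$. It agrees with $S$ under $[\ell_{b_k},\br_{v_k}]$ and with $\tS$ under $[r_{j_k},\ell_{b_k}]$. On the polygon $(r_{v_k},\dots,r_{j_k},\ell_{b_k})$, it is the fan at $r_{v_k}$.

Write $(b,v)=(b_k,v_k)$ and $(b',j,w)=(b_{k+1},j_{k+1},v_{k+1})$. Starting from $S_k$, reach $U$ with at most $\beta+\gamma+\varepsilon_k$ flips. Perform the root flip, which moves the root to~$r_w$. Flip $[r_v,\br_w]$ to $[r_w,\ell_{b'}]$. If $j<w$, also flip $[r_w,r_v]$ to $[r_j,\ell_{b'}]$. These are $3-\chi_k$ flips.

The polygon $(r_j,\dots,r_{j_k},\ell_b,\dots,\ell_{b'})$ is now the fan at~$r_v$. In $\tS$ it has $\beta+j-j_k-1$ diagonals, and at least $d_k$ of them contain~$r_v$. So we reach $S_{k+1}$ with at most $\beta+j-j_k-1-d_k$ further flips. Summed over $k$, the quantities $\beta+\gamma$ and $\beta+j-j_k$ each give~$M$.
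\end{proof}

\subsection{Distant pairs are regular}

From now on, we assume that $\delta\ge5M/2-\sqrt M$, since otherwise there is nothing to prove. Up to a bounded error, this assumption is invariant under both symmetries. So the statements below also apply to the symmetric pairs.

\begin{lemma}
\label{lem:regular}
The paths $P$ and $Q$ have the following properties.
\begin{enumerate}[(R1)]
\item They have $\OM$ hidden points.
\item We have $q=M/2+\OM$. If a set $X$ of heights is a union of $\OM$ intervals, then both $\sum_{v\in X}s_P(v)$ and $\sum_{v\in X}s_Q(v)$ equal $|X|+\OM$. The same holds for columns.
\item They have $\OM$ common lattice points.
\end{enumerate}
\end{lemma}

\begin{proof}
(R1) If $P$ has $H$ hidden points, then it has $M-H$ steps. The trivial staircase and Lemma~\ref{lem:section}\,(iv) give $\delta\le5M/2-H/2+1$. For $Q$, use the reversal.

(R2) Flipping the arc spanned by a step of length at least two turns one hidden point into a rung, and does not change~$P$. So $\OM$ flips turn all lattice points of $P$ into rungs. Subdivide $P$ at lattice points into $m$ pieces. The trivial staircase and Lemma~\ref{lem:section}\,(iii) give
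\[
\delta\le\frac{5M}{2}-\frac12\sum_t|\beta_t-\gamma_t|+2m+\OM .
\]
Hence $\sum_t|\beta_t-\gamma_t|=O(m+\sqrt M)$. The case $m=1$ gives the estimate for~$q$. For an interval $J$ of heights, the part of $P$ with heights in $J$ has width $\sum_{v\in J}s_P(v)$ and height $|J|-1$. This gives the claim for $s_P$, and the others follow by symmetry.

(R3) Let $v_1<\dots<v_K$ be the heights, other than $0$ and $q$, that contain a common rung $(b_k,v_k)$ of $S$ and $\tS$ from which $Q$ continues horizontally. The cuts $(b_k,v_k,v_k)$ define a staircase with all $\chi_k=1$, and with $d_k\ge1$ for $k\ge1$. By (i) and (ii) of Lemma~\ref{lem:section}, each section admits $\varepsilon\le(\beta+\gamma-1)/2$. Hence $\delta\le5M/2-K/2+1$, and $K=\OM$.

By (R2), $Q$ has $\OM$ lattice points at the heights $0,v_1,\dots,v_K,q$. The mirror handles the common rungs from which $Q$ continues vertically. Every other common point is hidden or equals $(p,q)$.
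\end{proof}

Call a height \defn{clean} if it contains no hidden point of $P$ or~$Q$. Call a column \defn{clean} if all lattice points of $Q$ in it have clean heights. A height is \defn{positive} (resp.\ \defn{negative}) if, at this height, all of $P$ lies strictly to the left (resp.\ right) of all of~$Q$. A height is \defn{good} if it is clean and positive, and the leftmost point of $P$ at this height lies in a clean column. Let $G$ be the set of good heights, and let $G^*$ be the corresponding set for the mirror pair.

\begin{lemma}
\label{lem:good}
The sets $G$ and $G^*$ are unions of $\OM$ intervals, and $|G|+|G^*|\ge M/2-\OM$.
\end{lemma}

\begin{proof}
By (R3), all but $\OM$ heights are positive or negative. A positive height is never adjacent to a negative one, so each kind forms $\OM$ intervals. By (R1), only $\OM$ heights are unclean. Applying (R2) twice, only $\OM$ columns are unclean, and $P$ has only $\OM$ lattice points in them. So all but $\OM$ positive heights are good, and the same holds for the mirror pair.

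Let $X$ be the set of negative heights. By (R2), $P$ has $|X|+\OM$ horizontal unit segments at these heights. Their right endpoints lie in distinct columns. In each of these columns, either $P$ meets $Q$ or $P$ lies strictly below~$Q$. In the second case, the column is a positive height of the mirror pair. Thus $|G^*|\ge|X|-\OM$, whereas $|G|\ge q-|X|-\OM$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

We measure how far apart the two paths are by
\begin{align*}
\theta&=\max\{v-j : (b,v)\text{ is a rung of }S,\ (b,j)\text{ is a rung of }\tS\},\\
\theta^*&=\max\{b-c : (b,v)\text{ is a rung of }S,\ (c,v)\text{ is a rung of }\tS\}.
\end{align*}
These numbers are non-negative. They are preserved by the reversal and exchanged by the mirror. The next two lemmas show that we save flips when they are large, and also when they are small.

\begin{lemma}
\label{lem:wide}
Possibly after a reversal, $P$ can be subdivided at two rungs into three, possibly trivial, pieces such that
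\[
\omega:=\sum_t\min(\beta_t,\gamma_t)\le\frac{M-\theta-\theta^*}{2}.
\]
\end{lemma}

\begin{proof}
Choose rungs $u=(b,v)$ of $S$ and $\tilde u=(b,j)$ of $\tS$ realizing~$\theta$. Choose $u^*=(b^*,v^*)$ and $\tilde u^*=(c,v^*)$ realizing~$\theta^*$. Take the origin whenever the maximum is zero.

These points come in the same order on both paths. This is clear if one pair is at the origin. Otherwise, $u\le u^*$ and $\tilde u^*\le\tilde u$ would give $v\le v^*\le j<v$, while $u^*\le u$ and $\tilde u\le\tilde u^*$ would give $b\le c<b^*\le b$.

Subdivide $P$ at $u,u^*$ and $Q$ at $\tilde u,\tilde u^*$. Compare the values of height minus column at corresponding endpoints of the pieces of $P$ and~$Q$. The successive differences are $0,\theta,-\theta^*,0$ or $0,-\theta^*,\theta,0$. Hence the sum of $|\gamma_t-\beta_t|$ over all six pieces is at least $2(\theta+\theta^*)$. Since $2\min(\beta,\gamma)=\beta+\gamma-|\gamma-\beta|$, the values of $\omega$ for $P$ and for $Q$ add up to at most $M-\theta-\theta^*$.
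\end{proof}

We perform this reversal if necessary, and fix the subdivision. We call its two rungs \defn{break points}.

\begin{lemma}
\label{lem:thin}
There is a constant $C_0$ such that $\displaystyle\delta\le2M+\omega-\frac{|G|-C_0\sqrt M}{\theta+1}+O(1)$.
\end{lemma}

\begin{proof}
Put $h=\theta+1$. Let $G'$ be obtained from $G$ by removing the intervals $[y,y+h]$, where $y$ is $0$ or the height of a break point. Call a piece \defn{narrow} if $\beta_t\le\gamma_t$. For $v\in G'$, the points of $P$ at height $v$ lie in a single piece. Define
\[
\sigma(v)=\begin{cases}s_P(v)+s_Q(v)-1&\text{if this piece is narrow,}\\ s_Q(v)&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:good} and (R2), $\sum_{v\in G'}\sigma(v)=|G'|+\OM$. Moreover $|G'|\ge|G|-6h$. So, for a suitable constant $C_0$, the elements $v_1<\dots<v_K$ of $G'$ in some residue class modulo $h$ satisfy
\begin{equation}
\label{eq:average}
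\sum_{k=1}^K\sigma(v_k)\ge\frac{|G|-C_0\sqrt M}{h}-6 .
\end{equation}

Let $(b_k,v_k)$ be the leftmost point of $P$ at height $v_k$, and let $(b_k,j_k)$ be a lattice point of~$Q$. As $v_k$ is good, $(b_k,j_k,v_k)$ is a cut. By the definition of $\theta$, we have $j_k>v_k-h$. Since $h<v_1$ and $v_K<q$, these cuts define a staircase. As $v_k$ is clean and positive, $d_k=s_Q(v_k)+1$ for $k\ge1$.

Let $\omega_k$ be the width of the $k$th section inside narrow pieces, plus its height inside the other pieces. Then $\sum_k\omega_k=\omega$. Suppose that $k\ge1$ and that the $k$th section lies in one piece. Using Lemma~\ref{lem:section}\,(ii) if this piece is narrow, and (i) otherwise, we get
\begin{equation}
\label{eq:section}
\varepsilon_k+2-d_k\le\omega_k-\sigma(v_k).
\end{equation}

At most three sections remain. Subdivide each of them at the break points it contains, and at its last rung of height~$v_k$. This is allowed in Lemma~\ref{lem:section}\,(iii). Indeed, either $j_{k+1}=q$, or a break point of the section has height $y<v_{k+1}-h<j_{k+1}$, by the definition of~$G'$. The horizontal part at height $v_k$ contributes $0$ to the sum of minima. So these sections satisfy~\eqref{eq:section} up to an additive constant, where we set $\sigma(v_0)=0$. We conclude by Lemma~\ref{lem:staircase} and~\eqref{eq:average}.
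\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The mirror preserves $\omega$, so Lemma~\ref{lem:thin} also holds with $G^*$ and $\theta^*$ in place of $G$ and~$\theta$. Put $\Theta=\theta+\theta^*+2$. By Lemma~\ref{lem:good}, there is a constant $C_1$ such that
\[
\max\left(\frac{|G|-C_0\sqrt M}{\theta+1},\ \frac{|G^*|-C_0\sqrt M}{\theta^*+1}\right)
\ge\frac{|G|+|G^*|-2C_0\sqrt M}{\Theta}\ge\frac{M-C_1\sqrt M}{2\Theta}.
\]
Lemma~\ref{lem:wide} and the inequality of arithmetic and geometric means now give
\[
\delta\le\frac{5M}{2}-\frac{\Theta}{2}-\frac{M-C_1\sqrt M}{2\Theta}+O(1)
\le\frac{5M}{2}-\sqrt{M-C_1\sqrt M}+O(1)
=\frac{5M}{2}-\sqrt M+O(1). \qedhere
\]
\end{proof}

\section{Further remarks}

\begin{remark}
The two halves of the proof display the same trade-off. Shifting the two zigzags by $a$ saves about $a/2$ flips. It also forces the useful intermediate roots to be about $a$ apart on average, so that they save about $n/(2a)$ flips. The total saving is smallest when $a$ is close to $\sqrt n$.
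\end{remark}

\begin{remark}
The exact value of $\Delta_n$ remains open, and we have not tried to optimize the constant $C$ of Theorem~\ref{thm:main}. For the values $2\le n\le12$ listed in~\cite{CP}, the difference $\Delta_n-(5n/2-\sqrt n)$ lies between $-1.6$ and $-0.5$.
\end{remark}

\begin{thebibliography}{CMPP15}

\bibitem[CFZ02]{CFZ}
F.~Chapoton, S.~Fomin, and A.~Zelevinsky.
Polytopal realizations of generalized associahedra.
\emph{Canad. Math. Bull.}, 45(4):537--566, 2002.

\bibitem[CMPP15]{CMPP}
C.~Ceballos, T.~Manneville, V.~Pilaud, and L.~Pournin.
Diameters and geodesic properties of generalizations of the associahedron.
\emph{DMTCS Proc., FPSAC 2015}, 345--356, 2015.

\bibitem[CP16]{CP}
C.~Ceballos and V.~Pilaud.
The diameter of type $D$ associahedra and the non-leaving-face property.
\emph{European J. Combin.}, 51:109--124, 2016.

\bibitem[CPV22]{CPV}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
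Diameter estimates for graph associahedra.
\emph{Ann. Comb.}, 26(4):873--902, 2022.

\bibitem[FZ03]{FZ}
S.~Fomin and A.~Zelevinsky.
$Y$-systems and generalized associahedra.
\emph{Ann. of Math. (2)}, 158(3):977--1018, 2003.

\bibitem[Leb14]{Lebrun}
Y.~Lebrun.
Sur le diam\`etre du graphe d'\'echange de l'alg\`ebre amass\'ee de type $D_n$.
\emph{Cahiers Math. Univ. Sherbrooke}, 5:71--95, 2014.

\bibitem[Pou14]{Pournin14}
L.~Pournin.
The diameter of associahedra.
\emph{Adv. Math.}, 259:13--42, 2014.

\bibitem[Pou17]{Pournin17}
L.~Pournin.
The asymptotic diameter of cyclohedra.
\emph{Israel J. Math.}, 219:609--635, 2017. arXiv:1410.5259.

\bibitem[Sim03]{Simion}
R.~Simion.
A type-B associahedron.
\emph{Adv. in Appl. Math.}, 30:2--25, 2003.

\bibitem[STT88]{STT}
D.~Sleator, R.~Tarjan, and W.~Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1(3):647--681, 1988.

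\end{thebibliography}

\end{document}
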